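\documentclass{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ab}{\textnormal{ab}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\su}{\mathfrak{su}}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corl}{Corollary}
\newcommand{\introref}{}
\newtheorem*{introthm}{Theorem \ref{\introref}}
\newtheorem*{introcorl}{Corollary \ref{\introref}}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{exam}{Example}
\newtheorem{remark}{Remark}

\title{Homeomorphism types of spaces of nilpotent tuples\\ in compact Lie groups}
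\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For any compact Lie group $G$ and any locally nilpotent discrete group $\Gamma$, we determine the equivariant homeomorphism type of each connected component of $\Hom(\Gamma,G)$. Every component is a homogeneous bundle whose fibre is a space of commuting elements in a group taken from a finite list that depends only on $G$. Consequently, for finitely generated nilpotent groups with a given first Betti number, the number of homeomorphism types is bounded in terms of $G$ alone. For such groups we also compute the fundamental group of every component and decide which components are manifolds. Finally, we prove that $B(q,G)\subset B(q+1,G)$ is a mod $p$ homology isomorphism exactly when $G$ has no finite $p$-subgroup of class $q$. For connected $G$ this means that $p$ does not divide the order of the Weyl group.
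\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Gamma$ be a discrete group and $G$ a compact Lie group, with identity component $G^0$. The homomorphisms $\Gamma\to G$ form a compact subspace $\Hom(\Gamma,G)$ of $G^\Gamma$, on which $G$ acts by conjugation. Antol\'in-Camarena and Villarreal \cite[Theorem 1]{AV} described this space for $\Gamma$ nilpotent and $G=SU(2)$: outside $\Hom(\Gamma^\ab,SU(2))$, every connected component is homeomorphic to $PU(2)=\R P^3$. The number of these components can grow exponentially with the nilpotency class, but their homeomorphism type never changes. Our main result extends this description, together with its uniformity in $\Gamma$, to all compact Lie groups.

Throughout, $\Gamma$ is \emph{locally nilpotent}, meaning that its finitely generated subgroups are nilpotent. We put
\[A=\Gamma^\ab/\text{torsion},\qquad \Delta=\ker(\Gamma\to A).\]
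Let $K\subset G$ be a closed subgroup, $F$ a finite abelian group of automorphisms of $K$, and $f\colon A\to F$ a homomorphism. Write $C(K,f)\subset\Hom(A,K\rtimes F)$ for the space of lifts of $f$, with the conjugation action of $K$. If $A=\Z^r$, this is the space of commuting $r$-tuples in $Kf_1\times\cdots\times Kf_r$. Regard $f$ as a point of $C(K,f)$, and let $X(K,f)$ be the connected component of $[1,f]$ in $G\times_KC(K,f)$.

\renewcommand{\introref}{main}
\begin{introthm}
For every compact Lie group $G$ there is a finite set $\mathcal L$ of pairs $(K,F)$ as above with the following properties.
\begin{enumerate}
\item For every locally nilpotent $\Gamma$, each connected component of $\Hom(\Gamma,G)$ is $G^0$-equivariantly homeomorphic to $X(K,f)$ for some $(K,F)\in\mathcal L$ and $f\in\Hom(A,F)$.
\item If $\Gamma$ is finitely generated, there is a $G$-equivariant homeomorphism
\[\Hom(\Gamma,G)\cong\bigsqcup_{\delta}G\times_{K_\delta}C(K_\delta,f_\delta).\]
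Here $\delta$ runs through representatives of the finitely many conjugacy classes of homomorphisms $\Delta\to G$ that extend to $\Gamma$, $K_\delta$ is the centralizer of $\delta(\Delta)$, $(K_\delta,F_\delta)\in\mathcal L$ and $f_\delta\in\Hom(A,F_\delta)$.
\item There is a number $c(G)$ such that, for each $r\geq0$, the components of all the spaces $\Hom(\Gamma,G)$ with $A\cong\Z^r$ fall into at most $c(G)$ equivariant homeomorphism types.
\end{enumerate}
\end{introthm}

For finitely generated $\Gamma$, Bergeron and Silberman \cite{BS} showed that the component of the trivial homomorphism is the same as for $A$. Its rational cohomology is then given by Baird \cite{Baird}, and its fundamental group by G\'omez, Pettet and Souto \cite{GPS}. Other components were studied by Borel, Friedman and Morgan \cite{BFM} for commuting pairs and triples, and by Adem and Cheng \cite{AC} for unitary representations of groups of class two. As in \cite{AV}, the indexing set in Theorem \ref{main} is left in group-theoretic form. Even for $G=U(m)$, listing it includes listing the representations of finite nilpotent groups.

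Each component $X$ can also be assembled explicitly. We attach to it a torus $S\subset G$, a copy $\E\subset X$ of $\Hom(A,S)$, a finite extension $N$ of $S$ acting on $\E$, and a finite set of \emph{roots}, each of which determines a \emph{wall} in $\E$. Theorem \ref{glue} says that $X$ is obtained from $G^0\times_N\E$ by collapsing certain homogeneous spaces over the walls. This gives the fundamental groups of all components, extending the formula of \cite{GPS} already for $\Gamma=\Z^r$.

\renewcommand{\introref}{pi1}
\begin{introthm}
If $A\cong\Z^r$, then $\pi_1(X)\cong\Lambda/\Lambda_0$. Here $\Lambda$ is an explicit group acting affinely on the universal cover of $\E$, and $\Lambda_0$ is generated by the reflections in the walls.
\end{introthm}

We also show that $X$ is a manifold if and only if $r\leq1$ or there are no roots. This tells us exactly how far the simple picture for $SU(2)$ persists.

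\renewcommand{\introref}{range}
\begin{introcorl}
Let $G$ be connected, with Lie algebra $\g$. Consider the components of $\Hom(\Gamma,G)$ consisting of homomorphisms with non-abelian image, for all finitely generated nilpotent $\Gamma$. They are all single conjugacy classes if and only if $G$ is a torus, $SU(2)$ or $SO(3)$. They are all manifolds if and only if $[\g,\g]$ is $0$, $\su(2)$ or $\su(3)$.
\end{introcorl}

The last section concerns the filtration $B(2,G)\subset B(3,G)\subset\cdots\subset BG$ of Adem, Cohen and Torres-Giese \cite{ACT}, in which $B(q,G)$ is built from the tuples that generate a subgroup of class less than $q$. By \cite[Theorem 2]{AV}, for $G=SU(2)$ the inclusions between the $B(q,G)$ are homology isomorphisms once $2$ is inverted. We obtain a necessary and sufficient condition for every $G$.

\renewcommand{\introref}{filt}
\begin{introthm}
Let $G$ be a compact Lie group and $2\leq q<q'$. The inclusion $B(q,G)\subset B(q',G)$ is a rational homology isomorphism. It is a mod $p$ homology isomorphism if and only if $G$ has no finite $p$-subgroup whose class $c$ satisfies $q\leq c<q'$.
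\end{introthm}

\renewcommand{\introref}{conn}
\begin{introcorl}
Let $G$ be connected, with maximal torus $T$ and Weyl group $W$, let $R$ be a commutative ring, and let $2\leq q<q'$. Then $B(q,G)\subset B(q',G)$ is an $R$-homology isomorphism if and only if $|W|$ is invertible in $R$. In that case $H^*(B(q,G);R)\cong H^*(G/T\times BT;R)^W$ as rings.
\end{introcorl}

For finite $G$, the sufficiency of the condition in Theorem \ref{filt} can be read from Okay's decomposition of $B(q,G)$ one prime at a time \cite{Okay}. The mod $p$ homology of $B(2,G)$ for Lie groups is studied in \cite{OW}.

\begin{remark}
For finitely generated nilpotent $\Gamma$, Bergeron \cite{Bergeron} proved that the space of homomorphisms into a complex reductive group deformation retracts onto the space of homomorphisms into a maximal compact subgroup. So Theorem \ref{main} describes the homotopy types, and Theorem \ref{pi1} the fundamental groups, of the components for such targets too.
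\end{remark}

\section{Nilpotent subgroups of compact Lie groups}

We begin with the group theory needed later, most of which is standard. The descending central series of a group $H$ is written $\Gamma^1(H)=H$, $\Gamma^{q+1}(H)=[\Gamma^q(H),H]$. Thus $H$ has class less than $q$ when $\Gamma^q(H)=1$. It is convenient to let $p$ be either a prime or $0$, and to agree that the only finite $0$-group is the trivial group.

\begin{lemma}\label{nil}
Let $H$ be a compact nilpotent Lie group, $S=H^0$ and $n=|H/S|$.
\begin{enumerate}
\item $S$ is a central torus. For every positive multiple $m$ of $n$, the map $h\mapsto h^m$ is a homomorphism $H\to S$ with finite kernel.
\item Write $H/S=\pi_p\times\pi_{p'}$, where $\pi_p$ is the Sylow $p$-subgroup, and let $H_p,H_{p'}\subset H$ be the preimages of the two factors. Then $H_p$ and $H_{p'}$ commute, and $H_p=SP$ for a finite $p$-subgroup $P$.
\end{enumerate}
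\end{lemma}

\begin{proof}
For $h\in H$, some iterate of $x\mapsto[h,x]$ is constant. Differentiating at the identity shows that $\Ad(h)$ is unipotent, and hence trivial since $H$ is compact. So $S$ is central. The transfer to the central subgroup $S$ is $h\mapsto h^n$, so $h\mapsto h^m$ is a homomorphism. Its kernel meets $S$ in a finite group and is therefore finite.

Commutators of $H_p$ with $H_{p'}$ lie in $S$. They define a bimultiplicative map $\pi_p\times\pi_{p'}\to S$, which is trivial because the two orders are coprime. Let $P$ be the kernel of the $|\pi_p|$-th power map $H_p\to S$. This map is already surjective on $S$, so $H_p=SP$.
\end{proof}

\begin{lemma}\label{cent}
A compact Lie group $Q$ has finitely many $Q^0$-conjugacy classes of centralizers of subsets, and in particular of maximal abelian subgroups.
\end{lemma}

\begin{proof}
A smooth action of a compact Lie group $H$ on a compact manifold has finitely many conjugacy classes of isotropy groups \cite[Chapter IV]{Bredon}. The same holds for pointwise stabilizers of subsets. Indeed, such a stabilizer is either $H$ or a pointwise stabilizer for the action of a proper isotropy group, and we can induct on the dimension and the number of components of $H$. Now let $Q$ act on itself by conjugation, and recall that $Q/Q^0$ is finite. A maximal abelian subgroup is its own centralizer.
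\end{proof}

\begin{lemma}\label{lift}
Let $K\subset G$ be a closed subgroup. Regard $Q=N_G(K)/Z_G(K)$ as a group of automorphisms of $K$, and let $\iota\colon K\to Q$ be the natural map. Then $\iota(K^0)=Q^0$. For each maximal abelian subgroup $M\subset Q$ there is a torus $S_M\subset K$, fixed pointwise by $M$, with $\iota(S_M)=M^0$.
\end{lemma}

\begin{proof}
Let $\mathfrak k\subset\mathfrak n$ be the Lie algebras of $K$ and $N_G(K)$. The group $K$ acts trivially on $\mathfrak n/\mathfrak k$, so it centralizes a $K$-invariant complement of $\mathfrak k$. Hence $\mathfrak k$ surjects onto the Lie algebra of $Q$. This surjection is $M$-equivariant, so it is surjective on $M$-fixed vectors. Therefore $(K^M)^0$ maps onto the torus $Z_Q(M)^0=M^0$. Take for $S_M$ a maximal torus of $(K^M)^0$.
\end{proof}

A subgroup of $G$ is \emph{toral} if it lies in a torus.

\begin{lemma}\label{weyl}
Let $G$ be connected, with Weyl group $W$.
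\begin{enumerate}
\item Suppose $p$ does not divide $|W|$. Let $J$ be a toral subgroup, and let $P$ be a closed subgroup commuting with $J$ such that $P^0$ is a torus and $P/P^0$ is a $p$-group. Then $JP$ is toral.
\item If $p$ divides $|W|$, then $G$ has finite $p$-subgroups of every class $c\geq2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose a maximal torus $T\supset J$ and let $Z=Z_G(J)$. The Euler characteristic of $Z/T$ is $|N_Z(T)/T|$, which divides $|W|$. It is congruent modulo $p$ to that of $(Z/T)^P$, so $P$ fixes some coset $zT$. Then $zTz^{-1}$ contains both $P$ and $J$.

(2) Take $w\in W=N_G(T)/T$ of order $p$. The closed subgroup generated by a lift of $w$ is the product of a subtorus of $T$ and a finite abelian group. So $w$ has a lift $n$ of $p$-power order. Write $T$ additively and put $D=w-1$. The torus $DT$ is non-trivial, and $D$ maps it onto itself because $w$ has finite order. Hence $D$ is surjective on the $p$-power torsion of $DT$. Also, $w$ fixes some element of order $p$ in $DT$. We can therefore find $v$ of $p$-power order with $D^{c-1}v\neq0$ and $D^cv=0$. Let $V$ be the subgroup generated by the $w^iv$. The finite $p$-group $P=V\langle n\rangle$ has $\Gamma^{j+1}(P)=D^jV$ for $j\geq1$, so its class is $c$.
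\end{proof}

\section{Spaces of homomorphisms from nilpotent groups to $G$}

Write $g\cdot\rho=g\rho g^{-1}$, and let $Z(\rho)$ be the centralizer in $G$ of the image of $\rho$. For a torus $S$ with character group $\widehat S$, the compact group $\Hom(A,S)$ is Pontryagin dual to $A\otimes\widehat S$. Since $A$ is torsion-free, $\Hom(A,S)$ is connected, and a surjection of tori $S\to S'$ induces a surjection $\Hom(A,S)\to\Hom(A,S')$.

Given $\rho\in\Hom(\Gamma,G)$ and a maximal torus $S$ of $Z(\rho)$, set
\[\E(\rho,S)=\{\rho\chi\mid\chi\in\Hom(A,S)\}\subset\Hom(\Gamma,G),\]
where the product is pointwise. The use of a maximal torus of the centralizer follows the treatment of commuting tuples in \cite{BFM}. For irreducible linear representations, the following preliminary step corresponds to the twist classes of Lubotzky and Magid \cite{LM}.

\begin{prop}\label{comp}
The torus $S$ is maximal in $Z(\sigma)$ for all $\sigma\in\E(\rho,S)$, and the connected component of $\rho$ is $G^0\cdot\E(\rho,S)$. In particular, the conjugacy class of $\rho|_\Delta$ is constant on components.
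\end{prop}

\begin{proof}
A torus that contains $S$ and commutes with $\rho\chi$ also commutes with $\rho$, so it equals $S$. Thus $\E(\sigma,S)=\E(\rho,S)$ for $\sigma\in\E(\rho,S)$. Maximal tori of $Z(\rho)$ are conjugate under $Z(\rho)^0$, so $G^0\cdot\E(\rho,S)$ is independent of $S$. It follows that these sets partition $\Hom(\Gamma,G)$ into compact connected pieces.

Suppose first that $\Gamma$ is finitely generated. The closure $H$ of $\rho(\Gamma)S$ is nilpotent. By Lemma \ref{nil}, $H^0$ is a torus in $Z(\rho)$, so $H^0=S$. Let $m$ be $|H/S|$ times the order of the torsion subgroup of $\Gamma^\ab$. Then $\gamma\mapsto\rho(\gamma)^m$ defines a homomorphism $A\to S$. As $A$ is free, this is $\psi^m$ for some $\psi\in\Hom(A,S)$. The image of $\rho\psi^{-1}$ lies in the finite kernel of the $m$-th power map of $H$. So every piece contains a homomorphism with finite image.

Now $\Gamma$ has countably many finite quotients, and each has finitely many $G^0$-conjugacy classes of homomorphisms to $G$, by local rigidity \cite{Weil}. Hence there are countably many pieces. By Sierpi\'nski's theorem \cite[Theorem 6.1.27]{Engelking}, a compact connected Hausdorff space has no non-trivial countable partition into closed sets. So each component is a single piece.

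In general, the descending chain condition on closed subgroups gives $Z(\rho|_{\Gamma'})=Z(\rho)$ for all sufficiently large finitely generated $\Gamma'\subset\Gamma$. Let $\sigma$ be in the component of $\rho$. By the previous case, the closed sets
\[\{g\in G^0\mid g\cdot\sigma|_{\Gamma'}\in\E(\rho|_{\Gamma'},S)\}\]
are non-empty. They decrease as $\Gamma'$ grows, so they have a common point $g$. Then $g\cdot\sigma=\rho\chi$ for a homomorphism $\chi\colon\Gamma\to S$ whose restriction to each $\Gamma'$ kills the torsion of $(\Gamma')^\ab$. Every element of $\Delta$ is torsion in some $(\Gamma')^\ab$, so $\chi\in\Hom(A,S)$.
\end{proof}

The group $\rho(\Delta)$ ranges over infinitely many conjugacy classes, as the generalized quaternion groups show. The point of the next proof is that a component depends only on the centralizer of $\rho(\Delta)$ and the action of $A$ on it, and that this action can be deformed into one of finitely many finite groups.

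\begin{theorem}\label{main}
For every compact Lie group $G$ there is a finite set $\mathcal L$ of pairs $(K,F)$, with $K\subset G$ closed and $F$ a finite abelian group of automorphisms of $K$, such that the following hold.
\begin{enumerate}
\item For every locally nilpotent $\Gamma$, each connected component of $\Hom(\Gamma,G)$ is $G^0$-equivariantly homeomorphic to $X(K,f)$ for some $(K,F)\in\mathcal L$ and $f\in\Hom(A,F)$.
\item If $\Gamma$ is finitely generated, there is a $G$-equivariant homeomorphism
\[\Hom(\Gamma,G)\cong\bigsqcup_{\delta}G\times_{K_\delta}C(K_\delta,f_\delta).\]
Here $\delta$ runs through representatives of the finitely many conjugacy classes of homomorphisms $\Delta\to G$ that extend to $\Gamma$, $K_\delta=Z(\delta)$, $(K_\delta,F_\delta)\in\mathcal L$ and $f_\delta\in\Hom(A,F_\delta)$.
\item For each $r\geq0$, the components of all the spaces $\Hom(\Gamma,G)$ with $A\cong\Z^r$ fall into at most $c(G)=\sum_{(K,F)\in\mathcal L}2^{|F|}$ equivariant homeomorphism types.
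\end{enumerate}
\end{theorem}

\begin{proof}
Choose a representative $K$ of each $G^0$-conjugacy class of centralizers in $G$. For each $K$, put $Q=N_G(K)/Z_G(K)$ and choose a representative $M$ of each $Q^0$-conjugacy class of maximal abelian subgroups of $Q$. For each $M$, choose a splitting $M=M^0\times F$. Let $\mathcal L$ consist of the resulting pairs $(K,F)$. It is finite by Lemma \ref{cent}.

Let $\rho\in\Hom(\Gamma,G)$. We move $\rho$ within its component in three steps. First, conjugate by an element of $G^0$ so that $K=Z(\rho|_\Delta)$ is one of the chosen centralizers. The group $\rho(\Gamma)$ normalizes $K$ and $\rho(\Delta)$ centralizes it, so $\rho$ induces a homomorphism $a\colon A\to Q$.

Second, by Lemma \ref{lift} we can conjugate by an element of $K^0$ so that $a(A)$ lies in one of the chosen groups $M$. This does not change $\rho|_\Delta$. Write $a=\chi f$, with $\chi\colon A\to M^0$ and $f\colon A\to F$.

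Third, lift $\chi$ to $\tilde\chi\colon A\to S_M$. The torus $S_M$ is fixed by $a(A)$, which means that it commutes with $\rho(\Gamma)$. Hence $\rho\Hom(A,S_M)$ is a connected set of homomorphisms, and we may replace $\rho$ by $\rho\tilde\chi^{-1}$. Again $\rho|_\Delta$ is unchanged, and now
\begin{equation}\label{act}
\rho(\gamma)k\rho(\gamma)^{-1}=f(\gamma)(k)\qquad(\gamma\in\Gamma,\ k\in K).
\end{equation}

Let $Y$ be the space of homomorphisms $\sigma\colon\Gamma\to G$ that agree with $\rho$ on $\Delta$. For $\sigma\in Y$ put $u(\gamma)=\sigma(\gamma)\rho(\gamma)^{-1}$. This depends only on the image of $\gamma$ in $A$. It lies in $K$, since $\sigma(\gamma)$ and $\rho(\gamma)$ induce the same automorphism of $\rho(\Delta)$. By \eqref{act},
\[u(\gamma\gamma')=u(\gamma)\,f(\gamma)\bigl(u(\gamma')\bigr),\]
which says that $(u,f)\colon A\to K\rtimes F$ is a homomorphism. Conversely, each $(u,f)\in C(K,f)$ gives $u\rho\in Y$. We obtain a homeomorphism $Y\cong C(K,f)$. It is $K$-equivariant, since on both sides $k$ replaces $u(\gamma)$ by $k\,u(\gamma)f(\gamma)(k^{-1})$.

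As $K$ is the stabilizer of $\rho|_\Delta$, the conjugation map $G\times_KY\to\Hom(\Gamma,G)$ is injective. By compactness it is a homeomorphism onto the set of $\sigma$ with $\sigma|_\Delta$ conjugate to $\rho|_\Delta$. This set is a union of components by Proposition \ref{comp}, and $\rho$ corresponds to $[1,f]$. This proves (1). If $\Gamma$ is finitely generated, $\Hom(\Gamma,G)$ is a real algebraic set and has finitely many components, which gives (2).

An automorphism $\theta$ of $A$ induces an equivariant homeomorphism $X(K,f)\cong X(K,f\theta)$. Let $A=\Z^r$. Whenever $f$ has the same non-trivial value on two basis vectors, subtract one from the other. After finitely many steps the non-trivial values on the basis are distinct, and the set of these values determines $f$ up to a permutation of the basis. So $GL_r(\Z)$ has at most $2^{|F|}$ orbits on $\Hom(\Z^r,F)$, and (3) follows.
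\end{proof}

\begin{remark}
Finite generation is needed in (2). Let $\Gamma$ be a countably infinite direct sum of copies of $Q_8$. The projections $\Gamma\to Q_8\subset SU(2)$ lie in distinct components and converge to the trivial homomorphism. For such groups the decomposition in \cite[Theorem 1]{AV} has to be read as a partition, rather than as a topological sum.
\end{remark}

\begin{remark}
We make no attempt to optimize $c(G)$. No such bound exists for metabelian groups. Let $\Gamma_n=\Z^n\rtimes\Z/4$, with the generator acting by $-1$, so that $A=0$. Sending the generator to a fixed antidiagonal matrix and $\Z^n$ to diagonal matrices gives an $n$-torus in $\Hom(\Gamma_n,SU(2))$. So the components have unbounded dimension.
\end{remark}

\subsection{Roots and walls}

From now until the end of Section \ref{sec:pi}, fix $\rho$, its component $X$, and a maximal torus $S$ of $Z(\rho)$ with Lie algebra $\s$. Put $\E=\E(\rho,S)$ and
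\[N=\{n\in G^0\mid nSn^{-1}=S,\ n\cdot\E=\E\}.\]
An element of $G^0$ that normalizes $S$ belongs to $N$ as soon as it takes one point of $\E$ into $\E$.

\begin{defi}
A \emph{root} is a pair $(\alpha,\lambda)$, with $\alpha$ a non-trivial character of $S$ and $\lambda\in\Hom(A,S^1)$, such that
\[\g_{\alpha,\lambda}=\{v\in\g\otimes\C\mid\Ad(s\rho(\gamma))v=\alpha(s)\lambda(\gamma)v\text{ for all }s\in S,\ \gamma\in\Gamma\}\]
is non-zero. Its \emph{wall} is $\E_{\alpha,\lambda}=\{\rho\chi\in\E\mid\alpha\circ\chi=\lambda^{-1}\}$.
\end{defi}

There are finitely many roots, and every wall is non-empty because $\alpha$ is surjective. For $\sigma\in\E$, decomposing under $S$ shows that the complexified Lie algebra of $Z(\sigma)$ is
\[(\s\otimes\C)\oplus\bigoplus_{\sigma\in\E_{\alpha,\lambda}}\g_{\alpha,\lambda}.\]
Since $S$ is a maximal torus of $Z(\sigma)$, this is the root space decomposition of $Z(\sigma)^0$. In particular $\g_{\alpha,\lambda}$ is a line. Together with its complex conjugate it generates the complexified Lie algebra of a subgroup $G_{\alpha,\lambda}\subset G$ isomorphic to $SU(2)$ or $SO(3)$. The group $Z(\sigma)^0$ is generated by $S$ and those $G_{\alpha,\lambda}$ whose wall contains $\sigma$.

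The next theorem plays the role of the pushout square in \cite[Proposition 2]{AV}. For $\Gamma=\Z^r$ and trivial $\rho$, the map $\Phi$ is the one studied in \cite{Baird}.

\begin{theorem}\label{glue}
The group $N/S$ is finite and $X/G^0\cong\E/N$. The map
\[\Phi\colon G^0\times_N\E\to X,\qquad[g,\sigma]\mapsto g\cdot\sigma,\]
has fibre $Z(\sigma)^0/N_{Z(\sigma)^0}(S)$ over $\sigma\in\E$. It identifies $X$ with the quotient of $G^0\times_N\E$ by the relations $[gz,\sigma]\sim[g,\sigma]$, for $z\in G_{\alpha,\lambda}$ and $\sigma\in\E_{\alpha,\lambda}$.
\end{theorem}

\begin{proof}
The connected group $N^0$ normalizes the torus $S$, so it centralizes it. Let $\xi$ be in the Lie algebra of $N$. Since $[n,\rho(\gamma)]\in S$ for $n\in N$, we have $(1-\Ad\rho(\gamma))\xi\in\s$, and so $(1-\Ad\rho(\gamma))^2\xi=0$. As $\Ad\rho(\gamma)$ is semisimple, it fixes $\xi$. Thus $\xi$ centralizes both $\rho$ and $S$, and $\xi\in\s$ by maximality. This proves $N^0=S$.

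The map $\Phi$ is onto by Proposition \ref{comp}. Suppose $g\cdot\tau=\sigma$ with $g\in G^0$ and $\sigma,\tau\in\E$. Both $S$ and $gSg^{-1}$ are maximal tori of $Z(\sigma)$. Therefore
\begin{equation}\label{zn}
g=zn,\qquad\text{with } z\in Z(\sigma)^0,\quad n\in N,\quad n\cdot\tau=\sigma.
\end{equation}
This gives $X/G^0\cong\E/N$, and also $[g,\tau]=[z,\sigma]$. So the fibre over $\sigma$ is the $Z(\sigma)^0$-orbit of $[1,\sigma]$, whose stabilizer is $N\cap Z(\sigma)^0=N_{Z(\sigma)^0}(S)$. By the description of $Z(\sigma)^0$ above, the fibres of $\Phi$ are the equivalence classes generated by $\sim$. Finally, a continuous surjection of compact Hausdorff spaces is a quotient map.
\end{proof}

\begin{exam}
Let $G=SU(2)$. If $\rho$ has non-abelian image, then $Z(\rho)=\{\pm I\}$ and $X=PU(2)$, as in \cite{AV}. Otherwise $S$ is a maximal torus containing $\rho(\Gamma)$. If $\rho(\Delta)\subset\{\pm I\}$ there is a wall, its points are central homomorphisms, and $X$ is a translate of $\Hom(A,SU(2))$. In the remaining case there are no roots and $N=S$, so $X=S^2\times\Hom(A,S^1)$.
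\end{exam}

\begin{exam}
Let $G=SU(3)$ and let $\rho$ have non-abelian image. If $\rho$ is irreducible, then $X=PU(3)$. Otherwise we may assume $\rho=V\oplus\det V^{-1}$ with $V$ irreducible of dimension two. Then $S=\{\operatorname{diag}(t,t,t^{-2})\}$, there are no roots, and $N\subset U(2)$. By Schur's lemma, $F=N/S\subset PU(2)$ is isomorphic to the group of $\lambda\in\Hom(A,S^1)$ with $V\otimes\lambda\cong V$. Taking determinants gives $\lambda^2=1$. So for $A=\Z^r$ every such component is one of at most four manifolds:
\[PU(3),\qquad (SU(3)/S)\times_F(S^1)^r\quad\text{with }F=1,\ \Z/2\text{ or }(\Z/2)^2.\]
Here $F$ acts faithfully by translations on $(S^1)^r$, and any two such actions differ by an element of $GL_r(\Z)$.
\end{exam}

\section{Fundamental groups and singular points}\label{sec:pi}

In this section $A=\Z^r$. Then $\E$ is a torus, and by Theorem \ref{main} the component $X$ is a bundle over a manifold with compact semialgebraic fibre. In particular $X$ is metrizable and locally contractible.

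Let $\widetilde G\to G^0$ and $\widetilde\E\to\E$ be the universal covers, and let $\widetilde N\subset\widetilde G$ be the preimage of $N$. Since $N^0=S$ acts trivially on $\E$, the discrete group $\pi_0\widetilde N$ acts on $\E$, and it does so by affine maps. Define
\[\Lambda=\{(w,\phi)\mid w\in\pi_0\widetilde N,\ \phi\colon\widetilde\E\to\widetilde\E\text{ is a lift of the action of }w\}.\]
This is an extension of $\pi_0\widetilde N$ by the lattice $\pi_1\E=\Hom(A,\pi_1S)$.

For a root $(\alpha,\lambda)$, choose a covering homomorphism $SU(2)\to G_{\alpha,\lambda}$ taking diagonal matrices into $S$, and lift it to $\widetilde G$. The antidiagonal matrices determine an element $w_{\alpha,\lambda}\in\pi_0\widetilde N$, which fixes $\E_{\alpha,\lambda}$ pointwise. A \emph{reflection} is an element $(w_{\alpha,\lambda},\phi)\in\Lambda$ such that $\phi$ fixes a point lying over $\E_{\alpha,\lambda}$. Let $\Lambda_0$ be the subgroup generated by all reflections.

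\begin{lemma}\label{vk}
Let $\Phi\colon Y\to X$ be a continuous surjection of compact, connected, locally contractible metrizable spaces, whose fibres are connected manifolds. Then $\pi_1X$ is the quotient of $\pi_1Y$ by the normal subgroup generated by loops in fibres.
\end{lemma}

\begin{proof}
Let $D$ be a discrete group, and consider a principal $D$-bundle on $Y$ that is trivial on each fibre. A section over a fibre extends to a neighbourhood of that fibre. As $\Phi$ is closed, the bundle is trivial over $\Phi^{-1}(V)$ for the members $V$ of an open cover of $X$. Locally constant functions on saturated open sets descend to $X$, because the fibres are connected. Applying this to transition functions and to isomorphisms, we see that pullback is an equivalence from principal $D$-bundles on $X$ to those on $Y$ that are trivial on fibres. So $\pi_1X$ and the stated quotient have naturally the same homomorphisms to every $D$.
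\end{proof}

\begin{theorem}\label{pi1}
The subgroup $\Lambda_0$ is normal and $\pi_1(X)\cong\Lambda/\Lambda_0$. If $G$ is connected, $\pi_1(X)$ has a free abelian subgroup of finite index and rank $r(\dim S-\ell)$, where $\ell$ is the rank of the group generated by the characters $\alpha$ occurring in roots.
\end{theorem}

\begin{proof}
The manifold $\widetilde G/\widetilde N^0\times\widetilde\E$ is simply connected. It covers $G^0\times_N\E$ with deck group $\Lambda$, acting by $(w,\phi)(g\widetilde N^0,x)=(gw^{-1}\widetilde N^0,\phi(x))$.

Let $x\in\widetilde\E$ lie over $\sigma$, and let $\widetilde Z$ be the identity component of the preimage of $Z(\sigma)^0$ in $\widetilde G$. The covering $\widetilde Z/\widetilde N^0\to Z(\sigma)^0/S$ is a homeomorphism, since flag manifolds are simply connected. By Theorem \ref{glue}, $\widetilde Z/\widetilde N^0\times\{x\}$ is a component of the preimage of $\Phi^{-1}(\sigma)$. The image of $\pi_1(\Phi^{-1}(\sigma))$ in $\Lambda$ is therefore, up to conjugacy, the stabilizer of this component, namely
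\[\{(w,\phi)\mid w\in(\widetilde Z\cap\widetilde N)/\widetilde N^0,\ \phi(x)=x\}.\]
This is a copy of the Weyl group of $Z(\sigma)^0$. It is generated by the reflections $(w_{\alpha,\lambda},\phi)$ with $\sigma\in\E_{\alpha,\lambda}$ and $\phi(x)=x$. As $x$ varies, these stabilizers are permuted by conjugation in $\Lambda$, and together they generate $\Lambda_0$. Every fibre of $\Phi$ is a translate of some $\Phi^{-1}(\sigma)$ by the connected group $G^0$. So Lemma \ref{vk} gives the first assertion.

If $G$ is connected, then $S$ contains the identity component of its centre. Hence $\pi_0\widetilde N=\pi_1(G/N)$ is finite, and $\pi_1\E$ has finite index in $\Lambda$. Let $V\subset\s$ be the span of the coroots of the groups $G_{\alpha,\lambda}$, which has dimension $\ell$. The group $\Lambda_0$ acts trivially on $\widetilde\E/\Hom(A,V)$, so $\Lambda_0\cap\pi_1\E\subset\Hom(A,V)$. On the other hand, $\Lambda_0$ contains the commutators $t-w_{\alpha,\lambda}t$ for $t\in\pi_1\E$, and these span $\Hom(A,V)$. So $\Lambda_0\cap\pi_1\E$ has rank $r\ell$.
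\end{proof}

\begin{exam}
Let $G$ be connected and $\rho$ trivial. Then $S=T$ and $\Lambda=(\pi_1T)^r\rtimes W$, while $\Lambda_0=(Q^\vee)^r\rtimes W$ for the coroot lattice $Q^\vee$. We recover $\pi_1X\cong(\pi_1G)^r$, the theorem of \cite{GPS}.
\end{exam}

\begin{exam}
Let $\Gamma=\Z/2\times\Z$ and $G=SO(3)$, and let $\rho$ be non-trivial on the first factor only. Then $S=SO(2)$, $N=O(2)$ and there are no roots. So $X=S^2\times_{\Z/2}S^1$, and its fundamental group is infinite dihedral.
\end{exam}

\begin{exam}
Let $\Gamma$ be the integral Heisenberg group, and let $V$ be its representation of dimension $d\geq2$ by clock and shift matrices. Let $X_k$ be the component of $V^{\oplus k}$ in $\Hom(\Gamma,U(kd))$. For $k=1$, the group $N$ is the group $N_1$ generated by $V(\Gamma)$ and the scalars, and $X_1=PU(d)\times_{(\Z/d)^2}(S^1)^2$. Its fundamental group has commutator subgroup $\Z/d$ and abelianization $\Z^2$.

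For $k\geq2$ we have $N=N_1\wr\Sigma_k$. The cover $U(kd)\times_{N_1^k}\E$ fibres over the simply connected space $U(kd)/U(d)^k$ with fibre $X_1^k$. So $\Lambda$ is generated by $k$ commuting images of $\pi_1X_1$, together with reflections that permute them transitively. Hence $\Lambda/\Lambda_0$ is an abelian quotient of $\pi_1X_1$. Its rank is $2(k-(k-1))=2$, and therefore $\pi_1X_k\cong\Z^2$.
\end{exam}

\begin{prop}\label{mfd}
The component $X$ is a topological manifold if and only if $r\leq1$ or there are no roots.
\end{prop}

\begin{proof}
If $r\leq1$, then $C(K,f)$ is a point or a copy of $K$, and Theorem \ref{main} applies. If there are no roots, $\Phi$ is a homeomorphism.

Suppose $r\geq2$ and $(\alpha,\lambda)$ is a root. Consider a root $(\beta,\mu)\neq(\alpha,\lambda)^{\pm1}$ whose wall meets $\E_{\alpha,\lambda}$. Then $\alpha$ and $\beta$ are non-proportional roots of a compact Lie group, so the intersection has codimension $r$ in $\E_{\alpha,\lambda}$. We can thus choose $\sigma\in\E_{\alpha,\lambda}$ on no such wall. The Lie algebra $\mathfrak l$ of $L=Z(\sigma)\cap G^0$ is the sum of $\su(2)$ and an abelian Lie algebra.

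Fix an invariant inner product on $\g$ and a small closed ball $B$ about $0$ in $\Hom(A,\s)$. We may assume that $\sigma\exp B$ meets only the wall through $\sigma$, and is disjoint from its translates by elements of $N\setminus L$. The set $L\cdot B$ is a neighbourhood of $0$ in the space of commuting $r$-tuples in $\mathfrak l$. Consider
\[G^0\times_L(L\cdot B)\to X,\qquad[g,\xi]\mapsto g\cdot(\sigma\exp\xi).\]
Its image is a neighbourhood of $\sigma$, since $X/G^0=\E/N$. To see that it is injective, suppose $g\cdot(\sigma\exp\xi)=\sigma\exp\xi'$ with $\xi,\xi'\in B$, and write $g=zn$ as in \eqref{zn}. The two conditions on $B$ give $z\in L$ and $n\in L$. So $g\in L$, and $\Ad(g)\xi=\xi'$ because $\exp$ is injective near $0$.

Commuting $r$-tuples in $\su(2)$ are the $3\times r$ real matrices of rank at most one. They form the open cone on $\Sigma=(S^2\times S^{r-1})/\pm1$. So near $\sigma$ the space $X$ is the product of this cone with a Euclidean space, and its local homology at $\sigma$ is a shift of the reduced homology of $\Sigma$. The closed manifold $\Sigma$ has a connected double cover, so its mod $2$ homology is non-zero in both degree $1$ and degree $r+1$. Hence $X$ is not a manifold at $\sigma$.
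\end{proof}

By Proposition \ref{comp}, having non-abelian image is a property of a whole component.

\begin{corl}\label{range}
Let $G$ be connected. Consider the components of $\Hom(\Gamma,G)$ consisting of homomorphisms with non-abelian image, for all finitely generated nilpotent $\Gamma$.
\begin{enumerate}
\item They are all single conjugacy classes if and only if $G$ is a torus, $SU(2)$ or $SO(3)$.
\item They are all manifolds if and only if $[\g,\g]$ is $0$, $\su(2)$ or $\su(3)$.
\end{enumerate}
\end{corl}

\begin{proof}
For the groups listed in (1), non-abelian subgroups have finite centralizer, so $\E$ is a point. For those in (2), every subalgebra $\su(2)\subset\g$ has abelian centralizer in $G$. In the case of $\su(3)$, this holds because a non-trivial representation of $\su(2)$ on $\C^3$ is multiplicity free. Homomorphisms on a wall therefore have abelian image, and the components in question have no roots.

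Conversely, let $\Gamma=Q_{16}\times\Z^2$. For any non-trivial homomorphism $j\colon SU(2)\to G$, the composite $\rho\colon\Gamma\to Q_{16}\subset SU(2)\to G$ has non-abelian image. If $G$ is non-abelian of rank at least two, take $j$ to come from a root of $G$. Then $S\neq1$, so $X/G=\E/N$ is infinite. If $G$ is not listed in (2), then $\g$ contains $\su(2)\oplus\su(2)$: use two non-adjacent simple roots, or the subalgebra $\mathfrak{so}(4)$ in types $B_2$ and $G_2$. Taking $j$ from the first summand makes $Z(\rho)^0$ non-abelian. So there is a root, and Proposition \ref{mfd} applies.
\end{proof}

\section{Homology of $B(q,G)$}

Let $B_\bullet G$ be the nerve of $G$, and let $B_n(q,G)\subset G^n$ consist of the tuples generating a subgroup of class less than $q$. The realization of $B_\bullet(q,G)$ is $B(q,G)$. Let $k$ be the prime field of characteristic $p\geq0$.

We will work with simplicial compact Hausdorff spaces and their sheaf cohomology \cite[\S5]{Deligne}, and call a map a \emph{$k$-equivalence} if it induces an isomorphism with coefficients in $k$. For a single compact space this is \v Cech cohomology. For simplicial compact semialgebraic sets, such as $B_\bullet(q,G)$, it is the singular cohomology of the realization. We use two standard consequences of proper base change.
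\begin{enumerate}
\item[(a)] A map $Y_\bullet\to Y'_\bullet$ that is surjective with contractible fibres in each degree is a $k$-equivalence.
\item[(b)] A map $Y_\bullet\to Y'_\bullet$ over a compact Hausdorff space $M$ is a $k$-equivalence if it is one on the simplicial fibres over each point of $M$.
\end{enumerate}
The first is the Vietoris--Begle theorem. The second holds because the cohomology groups of the fibres are the stalks of the higher direct images on $M$.

For a compact metric space $Z$, let $\Prob(Z)$ be the compact convex set of probability measures on $Z$, with the weak topology. As in \cite{AAF}, measures will serve as a compact substitute for a simplex with vertex set $Z$. The next statement is a variant of the decompositions over posets of subgroups in \cite{AG,OW}.

\begin{prop}\label{local}
Let $D_\bullet\subset B_\bullet(q,G)$ be a closed simplicial subspace. Suppose that $D_\bullet\cap B_\bullet H\to B_\bullet H$ is a $k$-equivalence for every closed subgroup $H$ of class less than $q$. Then $D_\bullet\to B_\bullet(q,G)$ is a $k$-equivalence.
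\end{prop}

\begin{proof}
Fix a metric $d$ on $G$. The set $\mathcal H$ of closed subgroups of class less than $q$ is compact in the Hausdorff metric. For $\nu\in\Prob(\mathcal H)$, let $H_\nu\in\mathcal H$ be the intersection of the subgroups in the support of $\nu$. Put
\[Y'_n=\{(\nu,x)\in\Prob(\mathcal H)\times G^n\mid x\in(H_\nu)^n\}.\]
This set is compact, being the zero set of the continuous function $\int\sum_id(x_i,H)\,d\nu(H)$. Let $Y_n\subset Y'_n$ be the preimage of $D_n$. The fibre of $Y'_n\to B_n(q,G)$ over $x$ is the non-empty convex set $\Prob(\{H\in\mathcal H\mid x\in H^n\})$. By (a), both $Y'_\bullet\to B_\bullet(q,G)$ and $Y_\bullet\to D_\bullet$ are $k$-equivalences. Over $\nu$, the inclusion $Y_\bullet\to Y'_\bullet$ is $D_\bullet\cap B_\bullet H_\nu\to B_\bullet H_\nu$, so it is a $k$-equivalence by (b).
\end{proof}

\begin{lemma}\label{coprime}
Let $H$ and $\pi_{p'}=H/H_p$ be as in Lemma \ref{nil}, and let $\mathcal K$ be a non-empty set of subgroups of $\pi_{p'}$. Let $D_n\subset H^n$ consist of the tuples whose image in $\pi_{p'}$ lies in some member of $\mathcal K$. Then $D_\bullet\to B_\bullet H$ is a $k$-equivalence.
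\end{lemma}

\begin{proof}
The subcomplexes $BK\subset B\pi_{p'}$, for $K\in\mathcal K$, are $k$-acyclic, and so are all their intersections. By Mayer--Vietoris their union is $k$-acyclic. Hence $B\pi_p\times\bigcup_KBK\to B(H/H^0)$ is a $k$-homology isomorphism. Since $H^0$ is central, $BH\to B(H/H^0)$ is a principal bundle with connected structure group $BH^0$, and $|D_\bullet|$ is its restriction to this subcomplex. The result follows by comparing Serre spectral sequences.
\end{proof}

To show that a $p$-subgroup is always visible in homology, we will make it act on a compact space and apply Smith theory. Smith theory has been applied to coset posets of finite groups in \cite{SW}, and to spaces of commuting elements in \cite{GH}. We need Floyd's inequality: if a finite $p$-group $P$ acts on a compact Hausdorff space $Z$ whose total mod $p$ \v Cech cohomology is finite-dimensional, then
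\begin{equation}\label{floyd}
\dim\check H^*(Z^P;\F_p)\leq\dim\check H^*(Z;\F_p).
\end{equation}
This follows by induction on $|P|$ from \cite[Theorem 3.10.4]{AP}, since compact spaces are finitistic. It is important that $Z$ need not have finite dimension.

\begin{theorem}\label{filt}
Let $G$ be a compact Lie group and $2\leq q<q'$. The inclusion $B(q,G)\subset B(q',G)$ is a rational homology isomorphism. For a prime $p$, it is a mod $p$ homology isomorphism if and only if $G$ has no finite $p$-subgroup whose class $c$ satisfies $q\leq c<q'$.
\end{theorem}

\begin{proof}
Suppose there is no such $p$-subgroup; for $p=0$ this is automatic. Let $H$ be a closed subgroup of class less than $q'$, let $x\in H^n$, and let $J$ be generated by $x$ and $H^0$. Since $H^0$ is central, $x\in B_n(q,G)$ if and only if $\Gamma^q(J)=1$. By Lemma \ref{nil}, $J$ is the product of the commuting subgroups $J_p=H^0P$ and $J_{p'}$, and $\Gamma^q(P)=1$ by hypothesis. So $\Gamma^q(J)=\Gamma^q(J_{p'})$. The group $J_{p'}$ is the preimage in $H_{p'}$ of the subgroup of $\pi_{p'}$ generated by the image of $x$. Thus Lemma \ref{coprime} applies to $B_\bullet(q,H)\subset B_\bullet H$, and Proposition \ref{local} shows that $B(q,G)\to B(q',G)$ is a $k$-equivalence.

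For the converse, call a subset of $G$ \emph{$q$-affine} if it lies in a left coset of a subgroup of class less than $q$ (compare \cite{AGV}). Equivalently, all left-normed commutators $[x_1^{-1}y_1,\ldots,x_q^{-1}y_q]$ with $x_i,y_i$ in the subset are trivial. Let $E_n(q)\subset G^{n+1}$ be the space of $q$-affine tuples. Deleting and repeating entries makes $E_\bullet(q)$ a simplicial space. Left translation gives a free $G$-action with quotient $B_\bullet(q,G)$. Define
\begin{align*}
M(q)&=\{\mu\in\Prob(G)\mid\supp\mu\text{ is $q$-affine}\},\\
Y_n(q)&=\{(\mu,g_0,\ldots,g_n)\mid\supp\mu\cup\{g_0,\ldots,g_n\}\text{ is $q$-affine}\}.
\end{align*}
The space $M(q)$ is compact, since it is the zero set of
\[\mu\mapsto\int d([x_1^{-1}y_1,\ldots,x_q^{-1}y_q],1)\,d\mu^{\otimes2q}.\]
The space $Y_n(q)$ is compact too, as it is the preimage of $M(q)$ under averaging $\mu$ with the point masses at the $g_i$.

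The fibre of $Y_n(q)\to E_n(q)$ over $(g_0,\ldots,g_n)$ is star-shaped about the point mass at $g_0$. The fibre of $Y_\bullet(q)\to M(q)$ over $\mu$ has an extra degeneracy, given by inserting a fixed point of $\supp\mu$, so it has the cohomology of a point. Embed $G$ in a unitary group $U$. Applying $U\times_G-$ does not change these fibres. So (a) and (b) give $\F_p$-equivalences
\[U\times_GE_\bullet(q)\longleftarrow U\times_GY_\bullet(q)\longrightarrow U\times_GM(q),\]
compatible with the inclusions for $q<q'$.

Now suppose $B(q,G)\to B(q',G)$ is a mod $p$ homology isomorphism. The realization of $U\times_GE_\bullet(q')$ is a principal $U$-bundle over $B(q',G)$, and its restriction to $B(q,G)$ is the realization of $U\times_GE_\bullet(q)$. Since $U$ is connected, the Serre spectral sequence shows that the inclusion of total spaces is a mod $p$ homology isomorphism. Hence the compact mapping cone $Z$ of $U\times_GM(q)\to U\times_GM(q')$ has the mod $p$ \v Cech cohomology of a point.

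Suppose $P\subset G$ is a finite $p$-subgroup of class $c$, with $q\leq c<q'$. It acts on $Z$ through left multiplication on $U$. The uniform measure $\mu_P$ on $P$ gives a fixed point $[1,\mu_P]$ of $U\times_GM(q')$. On the other hand, if $g\in G$ stabilizes $\mu\in M(q)$ and $x\in\supp\mu$, then $gx\in\supp\mu$. The elements $x^{-1}gx$ therefore generate a group of class less than $q$. So all isotropy groups of $U\times_GM(q)$ have class less than $q$, and $P$ has no fixed point there. Thus $Z^P$ is the disjoint union of the cone point and a non-empty compact set. This contradicts \eqref{floyd}.
\end{proof}

\begin{corl}\label{conn}
Let $G$ be connected, with maximal torus $T$ and Weyl group $W$, let $R$ be a commutative ring, and let $2\leq q<q'$. Then $B(q,G)\subset B(q',G)$ is an $R$-homology isomorphism if and only if $|W|$ is invertible in $R$. In that case $H^*(B(q,G);R)\cong H^*(G/T\times BT;R)^W$ as rings.
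\end{corl}

\begin{proof}
If a prime $p$ dividing $|W|$ is not invertible in $R$, then $R$ maps to a field of characteristic $p$. An $R$-homology isomorphism would then be a mod $p$ homology isomorphism, contrary to Lemma \ref{weyl}(2) and Theorem \ref{filt}.

Now let $p$ be $0$ or a prime not dividing $|W|$. By Lemma \ref{weyl}(1), finite $p$-subgroups of $G$ are abelian. So all inclusions between the $B(q,G)$ are $k$-equivalences. Let $D_n\subset B_n(2,G)$ be the compact set of tuples that generate a toral subgroup. For a tuple $x$ in a closed abelian subgroup $H$, Lemma \ref{weyl}(1) shows that $\langle x\rangle$ is toral if and only if $\langle x\rangle H_p$ is. Lemma \ref{coprime} and Proposition \ref{local} then show that $D_\bullet\to B_\bullet(2,G)$ is a $k$-equivalence. By \cite[Theorem 4.3]{Baird}, the conjugation map $G/T\times_WT^n\to D_n$ is a $k$-equivalence for each $n$.

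It follows that $G/T\times_WBT\to B(q,G)$ is a homology isomorphism over all these fields $k$, for every $q\geq2$. It is therefore one over $\Z[1/|W|]$, and induces isomorphisms in homology and cohomology over any $R$ in which $|W|$ is invertible. Since $W$ acts freely on $G/T\times BT$, the cohomology of the quotient is the ring of invariants.
\end{proof}

\begin{remark}
For $G=SU(2)$ we have $H^*(G/T\times BT;R)=R[x,t]/(x^2)$, and $W$ changes the signs of both $x$ and $t$. The invariants are generated by $t^2$ and $xt$, which gives the ring in \cite[Theorem 2]{AV}. Corollary \ref{conn} adds that inverting $2$ is necessary there at every stage of the filtration.
\end{remark}

\begin{thebibliography}{99}
\small

\bibitem{AAF} M. Adamaszek, H. Adams and F. Frick. Metric reconstruction via optimal transport. \emph{SIAM J. Appl. Algebra Geom.} \textbf{2} (2018), 597--619.

\bibitem{AC} A. Adem and M. C. Cheng. Representation spaces for central extensions and almost commuting unitary matrices. \emph{J. London Math. Soc.} \textbf{94} (2016), 503--524.

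\bibitem{ACT} A. Adem, F. Cohen and E. Torres-Giese. Commuting elements, simplicial spaces and filtrations of classifying spaces. \emph{Math. Proc. Cambridge Philos. Soc.} \textbf{152} (2012), 91--114.

\bibitem{AG} A. Adem and J. M. G\'omez. A classifying space for commutativity in Lie groups. \emph{Algebr. Geom. Topol.} \textbf{15} (2015), 493--535.

\bibitem{AP} C. Allday and V. Puppe. \emph{Cohomological Methods in Transformation Groups}. Cambridge University Press, 1993.

\bibitem{AGV} O. Antol\'in-Camarena, S. Gritschacher and B. Villarreal. Higher generation by abelian subgroups in Lie groups. arXiv:2009.12257.

\bibitem{AV} O. Antol\'in-Camarena and B. Villarreal. Nilpotent $n$-tuples in $SU(2)$. arXiv:1611.05937.

\bibitem{Baird} T. Baird. Cohomology of the space of commuting $n$-tuples in a compact Lie group. \emph{Algebr. Geom. Topol.} \textbf{7} (2007), 737--754.

\bibitem{Bergeron} M. Bergeron. The topology of nilpotent representations in reductive groups and their maximal compact subgroups. \emph{Geom. Topol.} \textbf{19} (2015), 1383--1407.

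\bibitem{BS} M. Bergeron and L. Silberman. A note on nilpotent representations. arXiv:1501.04357.

\bibitem{BFM} A. Borel, R. Friedman and J. W. Morgan. Almost commuting elements in compact Lie groups. \emph{Mem. Amer. Math. Soc.} \textbf{157} (2002), no. 747.

\bibitem{Bredon} G. E. Bredon. \emph{Introduction to Compact Transformation Groups}. Academic Press, 1972.

\bibitem{Deligne} P. Deligne. Th\'eorie de Hodge, III. \emph{Publ. Math. IH\'ES} \textbf{44} (1974), 5--77.

\bibitem{Engelking} R. Engelking. \emph{General Topology}. Heldermann, 1989.

\bibitem{GPS} J. M. G\'omez, A. Pettet and J. Souto. On the fundamental group of $\Hom(\Z^k,G)$. \emph{Math. Z.} \textbf{271} (2012), 33--44.

\bibitem{GH} S. Gritschacher and C. Hone. Torsion primes for spaces of commuting elements in Lie groups. arXiv:2608.21191.

\bibitem{LM} A. Lubotzky and A. R. Magid. Varieties of representations of finitely generated groups. \emph{Mem. Amer. Math. Soc.} \textbf{58} (1985), no. 336.

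\bibitem{Okay} C. Okay. Homotopy colimits of classifying spaces of abelian subgroups of a finite group. arXiv:1307.2950.

\bibitem{OW} C. Okay and B. Williams. On the mod-$\ell$ homology of the classifying space for commutativity. arXiv:1812.00142.

\bibitem{SW} J. Shareshian and R. Woodroofe. Order complexes of coset posets of finite groups are not contractible. arXiv:1406.6067.

\bibitem{Weil} A. Weil. Remarks on the cohomology of groups. \emph{Ann. of Math.} \textbf{80} (1964), 149--157.

\end{thebibliography}
\end{document}
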